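\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dett}{{\det}_3}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Divergence and Exact Large-Order Growth of the\\ Yukawa$_2$ Perturbation Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Euclidean Yukawa model on a two-dimensional torus, with scalar or pseudoscalar coupling and without ultraviolet cutoff, we prove that the renormalized perturbation series diverges and we find its exact rate of divergence. If $a_n$ is the coefficient of $g^{2n}$ in the partition function, the free energy, the fermion propagator, or the boson propagator at a non-zero momentum, then $\limsup |a_n|^{1/n}/\log n=1/(2\pi m^2)$, where $m$ is the boson mass. This holds for all masses and all sizes of the torus. It confirms, in finite volume, the growth $(\log n)^n$ predicted by Parisi's analysis. The lower bound comes from Laplace asymptotics for a Borel transform along a complex line that avoids the zeros of the fermion determinant.
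\end{abstract}

\section{Introduction and Main Results}

Let $\T$ be a rectangular two-dimensional torus of area $V$. Let $\varphi(x)=V^{-1/2}\sum_k\hat\varphi(k)e^{ikx}$ be the real centered stationary Gaussian field on $\T$ with
$$
\E|\hat\varphi(k)|^2=(k^2+m^2)^{-1},\qquad m>0,
$$
where $k$ runs over the dual lattice. The Yukawa$_2$ model couples $\varphi$ to a Dirac field of mass $M>0$ by the interaction $g\,\bar\Psi\Gamma\Psi\varphi$. Here $\Gamma=1$ (scalar case) or $\Gamma=i\sigma_3$ (pseudoscalar case), and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The Dirac field is periodic or antiperiodic in each direction, and $p$ runs over its momenta.

We use the renormalized Matthews--Salam formulae of Seiler (1975). For a complex parameter $b$ put
\begin{gather*}
S_b(p)=(ip_1\sigma_1+ip_2\sigma_2+M+b\Gamma)^{-1},\qquad
\Sigma_b(p,q)=\tr\bigl(S_b(p)\Gamma S_b(q)\Gamma\bigr),\\
\Pi_b(k)=\frac1V\sum_p\bigl(\Sigma_b(p,p+k)-\Sigma_0(p,p)\bigr).
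\end{gather*}
The subtracted term is the boson mass counterterm. With the Fourier multiplier $\omega=(1+p^2)^{1/2}$, define operators on $L^2(\T;\mathbb C^2)$ by
$$
T(\varphi)=\omega^{-1/2}\varphi\,\omega^{-1/2},\qquad K_b(\varphi)=\omega S_b\Gamma\,T(\varphi).
$$
Almost surely they belong to the Schatten class $\CC_3$. Set
\begin{equation}\label{F}
F_b(g,\varphi)=\dett\bigl(1+gK_b(\varphi)\bigr)\exp\Bigl(-\frac{g^2}{2}\wick{\langle\varphi,\Pi_b\varphi\rangle}\Bigr),
\end{equation}
where $\wick{\langle\varphi,\Pi\varphi\rangle}=\sum_k\Pi(k)\bigl(|\hat\varphi(k)|^2-\E|\hat\varphi(k)|^2\bigr)$. The function $F_0$ is the renormalized fermion determinant, and $\E F_0(g,\varphi)$ is the partition function. Its \emph{perturbation series} is the formal series in $t=g^2$ given by
$$
Z=\sum_{n\ge0}z_nt^n,\qquad z_n=\E\,[g^{2n}]F_0(g,\varphi),
$$
where $[g^j]$ extracts a Taylor coefficient; the odd coefficients have mean zero. Thus $z_n$ is the sum of all renormalized vacuum graphs with $2n$ vertices.

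This paper deals with the size of such coefficients as $n\to\infty$. Dyson (1952) argued that perturbation series in quantum field theory should have zero radius of convergence. For self-interacting bosons this was proved by Jaffe (1965) in two dimensions and by de Calan and Rivasseau (1982) for $\varphi^4_3$. The exact exponential rates were found by Breen (1983) and by Magnen and Rivasseau (1985). In these bosonic models the graphs of a given order have a common sign before renormalization.

With fermions the graphs cancel heavily. The cancellation is strong enough to make the series converge under momentum cutoffs; see Caianiello (1956) and Simon (1969). Parisi (1977) gave a semiclassical analysis of the Yukawa interaction without cutoffs; see also Itzykson et al.\ (1977). It predicts growth of order $(n!)^{1-2/d}$ in dimension $d>2$, and only $(\log n)^n$ for $d=2$; see the accounts in Zinn-Justin (1981, 2002). On the rigorous side, the two-dimensional model was renormalized by Glimm (1967), and its infinite-volume limit at weak coupling was constructed by Magnen and S\'en\'eor (1976) and by Cooper and Rosen (1977). Borel summability is due to Renouard (1977, 1979); see also Lesniewski (1987). These results bound the coefficients from above. We are not aware of an earlier proof that the series diverges.

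\subsection{The case of the partition function}

For a formal series $\Phi=\sum a_nt^n$ denote
$$
\tau(\Phi):=\limsup_{n\to\infty}\frac{|a_n|^{1/n}}{\log n}.
$$
If $\tau(\Phi)>0$, then $\Phi$ has zero radius of convergence.

\begin{theorem}\label{th:Z}
For every torus, all $m,M>0$, and both couplings,
$$
\tau(Z)=\tau(\log Z)=\frac{1}{2\pi m^2}.
$$
In particular, the perturbation series of the partition function and of the free energy diverge for every $g\ne0$.
\end{theorem}

The rate depends neither on the fermion mass nor on the torus. However, our estimates are not uniform in $V$, and we prove nothing about the infinite-volume coefficients.

\subsection{The case of the propagators}

Fix a boson momentum $k\neq0$ and a unit vector $\chi=V^{-1/2}e^{ipx}u$, $u\in\mathbb C^2$. By an \emph{insertion} we mean one of the three functions
\begin{equation}\label{O}
O_b=1,\qquad O_b=|\hat\varphi(k)|^2,\qquad O_b=\bigl\langle\chi,(1+gK_b(\varphi))^{-1}S_b\chi\bigr\rangle .
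\end{equation}
Write $F^O_b=O_bF_b$ and $Z^O=\sum_n t^n\,\E[g^{2n}]F_0^O(g,\varphi)$. For the second and the third insertion, $G=Z^O/Z$ is the perturbation series of the boson and of the fermion propagator, respectively.

\begin{theorem}\label{th:G}
In the setting of Theorem \ref{th:Z}, both propagators satisfy $\tau(G)=1/(2\pi m^2)$.
\end{theorem}

Section \ref{sec:disc} explains the origin of the constant and considers some variants of the model. Theorems \ref{th:Z} and \ref{th:G} are proved in Sections \ref{sec:Z} and \ref{sec:G}.

\section{Discussion and Examples}\label{sec:disc}

Decompose $\varphi=\varphi_0+\psi$, where $\psi$ has spatial mean zero. The constant mode $\varphi_0$ is independent of $\psi$ and has variance $v:=1/(m^2V)$. In a constant field $b$ the renormalized determinant equals
$$
D(b):=\prod_p\dett\bigl(1+bS_0(p)\Gamma\bigr),
$$
and $\log D(b)\sim-Vb^2\log|b|/(2\pi)$ along every ray that is not parallel to the imaginary axis.

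Heuristically, the coefficient of order $n$ is governed by $b=g\varphi_0$ with $|b|^2$ of order $n$, up to logarithms. For $g^2<0$ the growth of $D$ then balances the Gaussian weight $\exp(-|b|^2/(2v|g|^2))$ when $|g|^2\approx2\pi m^2/\log n$. The constant mode is singled out because it has the largest variance.

The obstacle to a proof is that $D$ is largest next to its own zeros, which lie on a vertical line. There the fermion propagator $S_b$ is singular and the contributions oscillate. To avoid this region we divide the coefficients of $\Phi=\sum a_nt^n$ by the moments of $\varphi_0$, that is, we pass to the Borel transform
\begin{equation}\label{B}
\BB(b):=\sum_{n\ge0}\frac{a_nb^{2n}}{(2n-1)!!\,v^n}.
\end{equation}
Its values on a line through the origin involve the determinant in background fields on that line only. We take a line at a small fixed angle to the imaginary axis. On it the fermion is uniformly heavy, while the constant mode still dominates the other modes. This gives the asymptotics of $\BB$ with its prefactor; see Lemma \ref{l:ray}.

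\medskip
\textbf{Example 1.} (Momentum cutoffs)
Keep only finitely many modes of $\varphi$, including $\varphi_0$. The proof of Theorem \ref{th:Z} still applies, with $W=O(\lambda)$ and $\nu=0$ in its notation, so the series diverges at the same rate. If the fermion momenta are cut off as well, then $F_0$ is a polynomial times the exponential of a quadratic form in finitely many Gaussian variables, and the series converges for small $g$. Hence the divergence is caused by the unbounded number of fermion states.

\medskip
\textbf{Example 2.} (Finite renormalizations)
A finite change of the mass counterterm adds a constant to $\Pi_b$. It multiplies $D$ by $e^{{\rm const}\cdot b^2}$ and shifts the function $W$ below by a constant. Only the error terms in Lemma \ref{l:Pi} are affected, so both theorems remain valid. A finite change of the vacuum counterterm multiplies $Z$ by $e^{{\rm const}\cdot t}$, which does not change $\tau(Z)$ by Lemma \ref{l:closed}.

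\medskip
\textbf{Example 3.} (The ordinary Borel transform)
By Theorem \ref{th:Z}, the function $\sum z_nt^n/n!$ is entire of order one and of infinite type. So the series diverges although its Borel transform has no singularity.

\section{Proof of Theorem \ref{th:Z}}\label{sec:Z}

The determinant $d_b(p)$ of $S_b(p)^{-1}$ equals $p^2+(M+b)^2$ in the scalar case and $p^2+M^2+b^2$ in the pseudoscalar case. In these two cases, respectively,
\begin{equation}\label{Sigma}
\Sigma_b(p,q)=\frac{2((M+b)^2-p\cdot q)}{d_b(p)d_b(q)},\qquad
\Sigma_b(p,q)=\frac{2(b^2-M^2-p\cdot q)}{d_b(p)d_b(q)} .
\end{equation}
Call $\theta\in(\pi/4,\pi/2)$ \emph{admissible} if the line $e^{i\theta}\R$ contains no zero of any $d_b(p)$. All but countably many $\theta$ are admissible. Fix such a $\theta$ and put
$$
\Omega:=\{b:\operatorname{dist}(b,e^{i\theta}\R)<\delta(1+|b|)\},\qquad
\beta:=2+|b|,\qquad \LL(x):=\frac{\log x}{2\pi},\qquad \lambda:=\LL(\beta^2).
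$$
The domain $\Omega$ is symmetric and star-shaped about $0$. We take $\delta>0$ so small that $|d_b(p)|\ge(p^2+\beta^2)/C$ on $\Omega$. This is possible because the zeros form a discrete set, and for large $b\in\Omega$ the argument of $b^2$ stays away from $\pi$. Consequently,
\begin{equation}\label{S}
\|S_b(p)\|\le \frac{C}{\beta+|p|},\qquad \|\omega S_b\Gamma\|\le C,\qquad b\in\Omega .
\end{equation}
Constants $C$ and $O(\cdot)$ never depend on $b$, on summation momenta, or on the order $l$ of a coefficient.

We use three standard facts. Operator norms $\|\cdot\|_r$ are Schatten norms.
\begin{description}
\item[(a)] The function $\dett(1+\cdot)$ is holomorphic on $\CC_3$, and $|\dett(1+Y)|\le\exp(C\|Y\|_3^3)$. Also $|\det(1+X)|\le\exp\|X\|_1$. See Simon (2005, Chapters 3 and 9).
\item[(b)] For self-adjoint $T_j$ and independent standard normal $\xi_j$, we have $\E\|\sum\xi_jT_j\|_3^3\le C\|\sum T_j^2\|_{3/2}^{3/2}$. See Lust-Piquard (1986).
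\item[(c)] If $N$ is a continuous seminorm of a centered Gaussian vector, and $\sigma$ is its supremum over the Cameron--Martin unit ball, then $\|N\|_{L^q}\le\E N+C\sigma\sqrt q$ for $q\ge1$. See Ledoux and Talagrand (1991, Chapter 3).
\end{description}
The operator $\E\,T(\varphi)^2$ is the Fourier multiplier
$$
\frac1{V\omega(p)}\sum_k\frac1{(k^2+m^2)\,\omega(p+k)}\le C\,\frac{\log(1+\omega(p))}{\omega(p)^2},
$$
which lies in $\CC_{3/2}$. By (b) and (c), the Fourier series of $T(\varphi)$ converges in $L^3(\CC_3)$, and $\|T(\varphi)\|_3$ has all moments. The same holds for $\psi$.

We start with the one-loop quantities. For $\Lambda\ge0$, define $\Pi_b^\Lambda(k)$ like $\Pi_b(k)$, but with $\Sigma_b(p,p+k)$ replaced by zero whenever both $|p|<\Lambda$ and $|p+k|<\Lambda$. Thus $\Pi_b^0=\Pi_b$. Since $D$ has no zeros in $\Omega$, we may put
$$
f(b):=\log D(b),\quad f(0)=0,\qquad W(b):=-\frac12\sum_{k\ne0}\frac{\Pi_b(k)-\Pi_0(k)}{k^2+m^2}.
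$$

\begin{lemma}\label{l:Pi}
Uniformly in $b\in\Omega$, $k$ and $\Lambda\ge0$,
\begin{gather}
\Pi_b^\Lambda(k)=\pi^{-1}\log(\beta+\Lambda+|k|)+O(1),\label{Pi}\\
W(b)=-V\lambda^2/8+O(\lambda),\label{W}\\
f''(b)=-V(\lambda+O(1)),\quad f'(b)=-Vb(\lambda+O(1)),\quad f(b)=-\tfrac12Vb^2(\lambda+O(1)).\label{f}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho=\beta+\Lambda+|k|$. For $|p|>2\rho$, both $\Sigma_b(p,p+k)$ and $\Sigma_0(p,p)$ equal $-2/p^2+O(\rho|p|^{-3})$. These $p$ therefore contribute $O(1)$. In every undeleted term with $|p|\le2\rho$, the larger of $\beta+|p|$ and $\beta+|p+k|$ is at least $\rho/4$. By \eqref{S}, these terms $\Sigma_b(p,p+k)$ contribute at most
$$
C\rho^{-1}\sum_{|p|\le3\rho}(1+|p|)^{-1}\le C .
$$
Finally, $-V^{-1}\sum_{|p|\le2\rho}\Sigma_0(p,p)=\pi^{-1}\log\rho+O(1)$. This proves \eqref{Pi}.

The resolvent identity and \eqref{S} give $\|S_b(p)-S_0(p)\|\le C\beta^{1/2}\omega(p)^{-3/2}$. Hence, for $k\neq0$,
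$$
|\Pi_b(k)-\Pi_0(k)|\le C\beta^{1/2}\sum_p\omega(p)^{-3/2}\omega(p+k)^{-1}\le C(\beta/|k|)^{1/2}.
$$
So the momenta $|k|>\beta$ contribute $O(1)$ to $W$. For $0<|k|\le\beta$ the difference equals $\pi^{-1}\log(\beta/|k|)+O(1)$ by \eqref{Pi}. Summation gives $W=-V\log^2\beta/(8\pi^2)+O(\log\beta)$, which is \eqref{W}.

Termwise differentiation shows that $f'(0)=0$ and $f''(b)=-V\Pi_b(0)$. Now \eqref{f} follows from \eqref{Pi} by integration along $[0,b]$, because
\begin{equation}\label{lam}
0\le\lambda(b)-\lambda(xb)\le\pi^{-1}\log(1/x),\qquad 0<x\le1.\qedhere
\end{equation}
\end{proof}

The next step is a sharp upper bound that is uniform in the background field $b$. We shall treat low fermion momenta in the trace norm and high ones in $\CC_3$. Splittings of this kind go back to the stability estimates of Seiler (1975) and Seiler and Simon (1975). For $X\in\CC_1$ and $Y\in\CC_3$ put
$$
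\Delta(X,Y):=\dett(1+X+Y)\exp\bigl(\tr X-\tfrac12\tr X^2-\tr XY\bigr).
$$

\begin{lemma}\label{l:det}
We have $|\Delta(X,Y)|\le\exp(C\|X\|_1+C\|Y\|_3^3)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $X$ and $Y$ have finite rank. Then
\begin{equation}\label{Delta}
\Delta(X,Y)=\det(1+X+Y)\exp\bigl(-\tr Y+\tfrac12\tr Y^2\bigr).
\end{equation}
If $\|Y\|\le1/2$, this equals $\dett(1+Y)\det(1+(1+Y)^{-1}X)$, and (a) applies. In general write $Y=Y'+Y''$, where $Y'$ collects the singular values greater than $1/2$. Then $\|Y''\|\le1/2$, $\|Y'\|_1\le4\|Y\|_3^3$ and $\|Y'\|_2^2\le2\|Y\|_3^3$. It remains to note that
$$
\Delta(X,Y)=\Delta(X+Y',Y'')\exp\bigl(-\tr Y'+\tfrac12\tr (Y')^2+\tr Y'Y''\bigr).\qedhere
$$
\end{proof}

Let $c_\varphi=m^{-2}$ and $c_\psi=\max_{k\ne0}(k^2+m^2)^{-1}<m^{-2}$ be the largest eigenvalues of the covariances of $\varphi$ and $\psi$.

\begin{lemma}\label{l:upper}
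Let $\phi$ be $\varphi$ or $\psi$, let $O$ be an insertion, and let $c>c_\phi$. Then
$$
\E\bigl|[g^{2l}]F_b^O(g,\phi)\bigr|\le C\bigl(c\,\LL(\beta^2+l)\bigr)^l,\qquad b\in\Omega,\ l\ge0 .
$$
\end{lemma}

\begin{proof}
The case $l=0$ is clear, so let $l\ge1$ and write $\LL=\LL(\beta^2+l)$. Fix a small $\varepsilon>0$ and a constant $R\ge2$ to be chosen. In this proof $C_0$ denotes constants independent of $\varepsilon$ and $R$. Let $P$ be the projection onto the momenta $|p|<\Lambda:=R\sqrt l$, and put
$$
K'=PK_b(\phi)P,\quad K''=K_b(\phi)-K',\quad N_1=\|PT(\phi)P\|_1,\quad N_3=\|T(\phi)-PT(\phi)P\|_3 .
$$
We have $\tr K'K''=0$ and $\tr(K')^2=\langle\phi,(\Pi_b-\Pi_b^\Lambda)\phi\rangle$. Therefore
$$
F_b=\Delta(gK',gK'')\exp\bigl(-g\tr K'-\tfrac12g^2Q\bigr),\qquad
Q:=\wick{\langle\phi,\Pi_b^\Lambda\phi\rangle}-\E\tr(K')^2 .
$$
By Lemma \ref{l:det} and \eqref{S},
\begin{equation}\label{Fbound}
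|F_b(g,\phi)|\le C_0\exp\bigl(\tfrac12|g|^2|Q|+C_0|g|N_1+C_0|g|^3N_3^3\bigr).
\end{equation}
The same bound holds for $F_b^O$ with the fermion insertion. Indeed, for the rank-one operator $X_0=\langle\chi,\cdot\rangle S_b\chi$, formula \eqref{Delta} gives
$$
O_b\,\Delta(gK',gK'')=\Delta(gK'+X_0,gK'')-\Delta(gK',gK'').
$$
Apply Cauchy's estimate on the circle $|g|=\Xi^{-1/2}$, where
$$
\Xi:=\frac{|Q|}{2l}+\frac{N_1^2}{(\varepsilon l)^2}+\frac{N_3^2}{(\varepsilon l)^{2/3}} .
$$
On this circle the exponent in \eqref{Fbound} is at most $l(1+C_0\varepsilon)$. Since $\||\hat\phi(k)|^2\|_{L^{l+1}}\le C_0l$, H\"older's inequality gives for all three insertions
\begin{equation}\label{Xi}
\E\bigl|[g^{2l}]F_b^O\bigr|\le C_0\,l\,e^{l(1+C_0\varepsilon)}\|\Xi\|_{L^{l+1}}^l .
\end{equation}
We estimate the three terms of $\Xi$ in turn.

\emph{The term $Q$.} By \eqref{S}, $|\E\tr(K')^2|\le C_0\log^2\Lambda\le Cl$. The Wick-ordered part is $Q_0=\sum\alpha_j(\xi_j^2-1)$, with independent standard normal $\xi_j$ and complex $\alpha_j$. By \eqref{Pi},
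$$
\max|\alpha_j|\le\alpha:=c_\phi\LL+C,\qquad \sum|\alpha_j|^2\le C\alpha^2 .
$$
The formula $\E e^{x(\xi^2-1)}=e^{-x}(1-2x)^{-1/2}$ shows that $\E\exp\bigl((1-\varepsilon)\re(\zeta Q_0)/(2\alpha)\bigr)\le C$ for $|\zeta|=1$. Taking $\zeta$ in a finite net, we get $\E\exp\bigl((1-\varepsilon)^2|Q_0|/(2\alpha)\bigr)\le C$. As $x^q\le(q/e)^qe^x$ for $x\ge0$, it follows that
$$
\frac{\|Q\|_{L^{l+1}}}{2l}\le C^{1/l}\,\frac{\alpha}{e(1-\varepsilon)^2}+C .
$$

\emph{The term $N_1$.} It depends only on the part $h$ of $\phi$ with momenta $|k|\le2\Lambda$. Factor $h$ into two functions of modulus $|h|^{1/2}$ and use Hilbert--Schmidt norms. This gives
$$
N_1\le C_0\|h\|_{L^1(\T)}\sum_{|p|<\Lambda}\omega(p)^{-1}\le C_0\Lambda\|h\|_{L^2(\T)}.
$$
By (c), $\|N_1^2\|_{L^{l+1}}\le C_0\Lambda^2(\log\Lambda+l)\le Cl^2$. So the second term of $\Xi$ has norm at most $C$.

\emph{The term $N_3$.} We know that $\E N_3\le C_0$. For a plane wave $h=e^{ikx}$,
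$$
\|T(h)-PT(h)P\|_3^3=2\sum_{\max(|p|,|p+k|)\ge\Lambda}\bigl(\omega(p)\omega(p+k)\bigr)^{-3/2}\le\frac{C_0}{\Lambda+|k|}.
$$
For the last inequality, separate $|p|>2(\Lambda+|k|)$ from the rest, as in Lemma \ref{l:Pi}. By the triangle and Cauchy--Schwarz inequalities, the quantity $\sigma$ of (c) satisfies
$$
\sigma^2\le C_0\sum_k(k^2+m^2)^{-1}(\Lambda+|k|)^{-2/3}\le C_0\Lambda^{-2/3}\log\Lambda .
$$
Hence the third term of $\Xi$ has norm at most $C+C_0(\varepsilon R)^{-2/3}\log l$. We choose $R$ so large that this is at most $C+\varepsilon\LL$.

Substituting the three estimates into \eqref{Xi} and taking $\varepsilon$ small, we obtain the bound $C(c'\LL+C)^l$ with some $c'<c$. If $\LL$ is large, then $c'\LL+C\le c\LL$. Otherwise $l$ is bounded. In both cases the lemma follows.
\end{proof}

Next we separate the constant mode. Given functions $y_l$ holomorphic in $\Omega$, define $u_l$ and a formal series $\Phi[y]=\sum a_nt^n$ by
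\begin{equation}\label{Phi}
\sum_lu_lt^l=e^{tW}\sum_ly_lt^l,\qquad a_n=\sum_{j+l=n}(2j-1)!!\,v^j\,[b^{2j}]\bigl(D(b)u_l(b)\bigr).
\end{equation}
We shall use the following two conditions:
\begin{align}
&|y_l(b)|\le C\bigl(c\,\LL(\beta^2+l)\bigr)^l\quad\text{for }b\in\Omega,\ l\ge0,\label{H1}\\
&y_l(b)/\lambda^l\to\eta_l\quad\text{as }b\to\infty\text{ in }\Omega,\text{ for each }l.\label{H2}
\end{align}
They imply $|\eta_l|\le Cc^l$. So for $c<m^{-2}$ the number $\eta[y]:=\sum_l\eta_l(-m^2)^l$ is well defined.

\begin{lemma}\label{l:split}
Let $y_l^O(b):=\E[g^{2l}]F_b^O(g,\psi)$. Then $Z^O=\Phi[y^O]$, and $y^O$ satisfies \eqref{H1} for every $c>c_\psi$, as well as \eqref{H2}. For the three insertions \eqref{O}, the number $\eta[y^O]$ equals $\eta_*$, $\eta_*/k^2$ and $0$, respectively, where
$$
\eta_*:=\E\exp\Bigl(\frac{m^2}2\wick{\|\psi\|^2}\Bigr)
=\prod_{k\ne0}\Bigl(1+\frac{m^2}{k^2}\Bigr)^{1/2}\exp\Bigl(-\frac{m^2}{2(k^2+m^2)}\Bigr)>0 .
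$$
\end{lemma}

\begin{proof}
We have the factorization $1+K_0(b+g\psi)=(1+bS_0\Gamma)(1+gK_b(\psi))$. First let $\psi$ be a trigonometric polynomial with zero mean, and compress all operators to $|p|\le R$. The traces that are linear in $\psi$ vanish. Writing out $\dett$ and letting $R\to\infty$, we get
$$
\dett\bigl(1+K_0(b+g\psi)\bigr)=D(b)\dett\bigl(1+gK_b(\psi)\bigr)\exp\bigl(-\tfrac12g^2\langle\psi,(\Pi_b-\Pi_0)\psi\rangle\bigr).
$$
Apply this to the partial Fourier sums of the Gaussian field, Wick-order, and pass to the limit:
\begin{equation}\label{shift}
\dett\bigl(1+K_0(b+g\psi)\bigr)\,e^{-\frac12g^2\wick{\langle\psi,\Pi_0\psi\rangle}}=D(b)\,e^{g^2W(b)}F_b(g,\psi).
\end{equation}
Since $\Pi_0(0)=0$, the left side at $b=g\varphi_0$ is $F_0(g,\varphi)$. The factorization also gives
$$
(1+K_0(b+g\psi))^{-1}S_0=(1+gK_b(\psi))^{-1}S_b,
$$
so the insertions transform in the same way. The Taylor coefficients in $g$ of $F^O_b(g,\psi)$ are holomorphic $L^1$-valued functions of $b\in\Omega$. We may therefore expand in $b$ and $g$, put $b=g\varphi_0$, and average over $\psi$ and $\varphi_0$ separately. This yields $Z^O=\Phi[y^O]$.

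Condition \eqref{H1} is Lemma \ref{l:upper}. By (a) and \eqref{S}, each Taylor coefficient of $\dett(1+gK_b(\psi))$ is bounded in every $L^q$, uniformly in $b$. Those of the fermion insertion tend to zero in every $L^q$, since $\|S_b\chi\|\to0$. By \eqref{Pi}, $\lambda^{-1}\wick{\langle\psi,\Pi_b\psi\rangle}\to\wick{\|\psi\|^2}$ in $L^2$, and hence in every $L^q$, as these variables lie in the second Wiener chaos. So \eqref{H2} holds with
$$
\eta_l=\frac1{l!}\,\E\Bigl[O_\infty\bigl(-\tfrac12\wick{\|\psi\|^2}\bigr)^l\Bigr],\qquad O_\infty=1,\ |\hat\psi(k)|^2,\ 0 .
$$
Because $c_\psi<m^{-2}$, the series $\sum\eta_l(-m^2)^l$ may be summed under the expectation. The weight $\exp(\frac12m^2\wick{\|\psi\|^2})$ changes the variance of $\hat\psi(k)$ to $1/k^2$, which gives the stated values.
\end{proof}

The lower bounds rest on the following lemma. For large $b\in\Omega$ put
$$
t_b:=\frac{m^2Vb}{f'(b)}=-\frac{m^2}{\lambda+O(1)},\qquad \nu:=\frac{m^2V}{8\pi}.
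$$
Then \eqref{W} gives
\begin{equation}\label{tW}
t_bW(b)=\nu\log\beta+O(1).
\end{equation}

\begin{lemma}\label{l:ray}
Let $0<c<m^{-2}$ and $1<\kappa<\min\{1/(cm^2),\,1+1/\nu\}$. Let $\theta$ be admissible, with $\gamma:=-\cos2\theta>1/\kappa$. Let $y$ satisfy \eqref{H1} and \eqref{H2}. Then the transform \eqref{B} of $\Phi[y]$ extends holomorphically to $\Omega$. As $b\to\infty$ along the half-line $-e^{i\theta}\R_+$,
\begin{equation}\label{asy}
\BB(b)=\varsigma\,D(b)\,e^{t_bW(b)}\bigl(\eta[y]+o(1)\bigr),
\end{equation}
where $\varsigma=1/2$ in the scalar case and $\varsigma=1$ in the pseudoscalar case. If $\eta[y]\ne0$, then $\tau(\Phi[y])\ge\gamma/(2\pi m^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an integral representation.} For $l\ge1$,
$$
\frac{(2j-1)!!}{(2j+2l-1)!!}=\frac{2^{-l}}{(l-1)!}\int_0^1x^{l-1}(1-x)^{j-1/2}\,dx .
$$
Put $w=b^2/(2v)$ and $b_x=b\sqrt{1-x}$. Then \eqref{Phi} gives $\BB(b)=\frac12(J(b)+J(-b))$, where
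\begin{equation}\label{J}
J(b):=D(b)u_0(b)+\sum_{l\ge1}\frac{w^l}{(l-1)!}\int_0^1x^{l-1}(1-x)^{-1/2}D(b_x)u_l(b_x)\,dx .
\end{equation}
On bounded subsets of $\Omega$ we have $|u_l|\le C(C\log(l+2))^l$. This justifies the rearrangement for small $b$, and shows that $J$ is holomorphic in the star-shaped domain $\Omega$.

\emph{Step 2: estimates of the integrand.} Let $b\to\infty$ along either half of $e^{i\theta}\R$, and put
$$
\Theta=\tfrac12bf'(b),\qquad s=|\Theta|,\qquad L=\lfloor s\log^3s\rfloor,\qquad r=\kappa m^2/\lambda .
$$
By \eqref{f}, $s\sim V|b|^2\lambda/2$ and $\re\Theta\sim\gamma s$. Moreover $w=t_b\Theta$ and $|t_b|/r\to1/\kappa$. Integrating $f'$ and using \eqref{lam}, we find that $f(b_x)-f(b)=-\Theta x(1+O(1/\lambda))$, uniformly in $x\in[0,1]$. Hence
\begin{equation}\label{Dx}
|D(b_x)/D(b)|\le e^{-(\gamma-o(1))sx}.
\end{equation}
For $x\le1/2$, Taylor's formula and \eqref{f} give the sharper relation $f(b_x)-f(b)=-\Theta x+O(sx^2)$.

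Let $b'\in\Omega$ with $|b'|\le2|b|$. For $l\le L$ we have $\LL((2+|b'|)^2+l)\le(1+o(1))\lambda$. As $c\kappa m^2<1$, condition \eqref{H1} gives $\sum_{l\le L}|y_l(b')|r^l\le C$. By \eqref{W}, $r|W(b')|\le\kappa\nu\log\beta+C$. Therefore
\begin{equation}\label{u}
|u_l(b')|\le C\beta^{\kappa\nu}r^{-l},\qquad l\le L .
\end{equation}
For $x\le1/2$ the domain $\Omega$ contains a disc of radius $|b|/C$ about $b_x$. So Cauchy's estimate yields
\begin{equation}\label{du}
|u_l(b_x)-u_l(b)|\le Cx\beta^{\kappa\nu}r^{-l},\qquad l\le L,\ x\le1/2 .
\end{equation}
For $l>L$ we use the crude bound $|u_l(b')|\le(C\log^2l)^l$. Since $|w|=O(s/\log s)$, the terms of \eqref{J} with $l>L$ contribute $O(2^{-L}|D(b)|)$.

\emph{Step 3: Laplace asymptotics.} Since $\gamma>1/\kappa$, there is $\delta_1>0$ such that, for large $b$ and all $x\ge0$,
\begin{equation}\label{major}
\sum_{l=1}^L\frac{|w|^lx^{l-1}}{(l-1)!}\,\beta^{\kappa\nu}r^{-l}\,e^{-(\gamma-o(1))sx}\le C\beta^{\kappa\nu}s\,e^{-\delta_1sx}.
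\end{equation}
By \eqref{Dx}, \eqref{u} and \eqref{major}, the range $x>s^{-3/4}$ contributes to $J(b)/D(b)$ less than any power of $1/s$. For $x\le s^{-3/4}$ we have
$$
(1-x)^{-1/2}D(b_x)/D(b)=e^{-\Theta x}\bigl(1+O(s^{-1/2})\bigr).
$$
In this range we replace the left side by $e^{-\Theta x}$, and $u_l(b_x)$ by $u_l(b)$. By \eqref{u}--\eqref{major}, the total error is $O(\beta^{\kappa\nu}s^{-1/2})=O(\beta^{\kappa\nu-1})$. We then extend the integrals to $(0,\infty)$, which is again negligible by \eqref{major}. Since $(\kappa-1)\nu<1$, we obtain
$$
\frac{J(b)}{D(b)}=\sum_{l\le L}u_l(b)t_b^l+o(\beta^\nu).
$$
The sum on the right differs from $e^{t_bW(b)}\sum_{l\le L}y_l(b)t_b^l$ by at most $C\beta^{\kappa\nu}(|t_b|/r)^L=o(1)$. For $l\le L$ we have $|y_l(b)t_b^l|\le C(cm^2+o(1))^l$. So $\sum_{l\le L}y_l(b)t_b^l\to\eta[y]$ by \eqref{H2} and dominated convergence. In view of \eqref{tW}, on both halves of the line
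\begin{equation}\label{Jasy}
J(b)=D(b)\,e^{t_bW(b)}\bigl(\eta[y]+o(1)\bigr).
\end{equation}

\emph{Step 4: the two half-lines do not cancel.} In the pseudoscalar case $\Sigma_b$ is even in $b$ by \eqref{Sigma}. Hence $D$, $W$ and $t_b$ are even, and \eqref{asy} follows from \eqref{Jasy}.

In the scalar case \eqref{Sigma} gives $f''(-b)=f''(b-2M)$. So $f(-b)-f(b-2M)$ is an affine function of $b$ on the far part of the half-line $-e^{i\theta}\R_+$. There $\re b=-|b|\cos\theta$, and by \eqref{f}
$$
\log|D(-b)/D(b)|=2MV\lambda\re b+O(|b|)\to-\infty .
$$
By \eqref{tW} and \eqref{Jasy}, the term $J(-b)$ is negligible, and \eqref{asy} follows.

\emph{Step 5: the lower bound.} Let $\eta[y]\ne0$. Along the half-line, \eqref{asy}, \eqref{tW} and \eqref{f} give
$$
\log|\BB(b)|=(\gamma+o(1))\,V|b|^2\lambda/2 .
$$
Suppose that $\tau(\Phi[y])<\tau'<\infty$. Then the series \eqref{B} converges everywhere, and
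$$
|\BB(b)|\le C\sum_n\frac{(n+1)\bigl(\tau'|w|\log(n+2)\bigr)^n}{n!}.
$$
The terms with $n>L$ have a bounded sum. For $n\le L$ we have $\log(n+2)\le(1+o(1))2\pi\lambda$. As $|w|=m^2V|b|^2/2$, this gives
$$
\log|\BB(b)|\le(2\pi m^2\tau'+o(1))\,V|b|^2\lambda/2 .
$$
Hence $\tau'\ge\gamma/(2\pi m^2)$, as required.
\end{proof}

One elementary fact on formal series is still needed.

\begin{lemma}\label{l:closed}
Let $\tau(\Phi),\tau(\Phi')\le\tau_0<\infty$. Then $\tau(\Phi\Phi')\le\tau_0$ and $\tau(e^\Phi)\le\tau_0$. If $\Phi$ has constant term $1$, then also $\tau(1/\Phi)\le\tau_0$ and $\tau(\log\Phi)\le\tau_0$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum a_it^i$, $\tau'>\tau_0$ and $r_n=1/(\tau'\log n)$. By dominated convergence, $\sum_{i=1}^n|a_i|r_n^i\to0$, and likewise for $\Phi'$. The $n$th coefficient of each series in question is unchanged if $\Phi$ and $\Phi'$ are truncated at degree $n$. For large $n$, the functions obtained from the truncations are holomorphic and uniformly bounded in $|t|\le r_n$. By Cauchy's estimate their $n$th coefficients are at most $Cr_n^{-n}$.
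\end{proof}

We can now finish the proof of Theorem \ref{th:Z}. Lemma \ref{l:upper} with $b=0$ and $\phi=\varphi$ gives, for every insertion,
\begin{equation}\label{upper}
\tau(Z^O)\le1/(2\pi m^2).
\end{equation}
For the lower bound fix $c\in(c_\psi,m^{-2})$. By Lemma \ref{l:split}, Lemma \ref{l:ray} applies to $Z=\Phi[y^1]$, with $\eta[y^1]=\eta_*>0$, for all admissible $\theta$ close enough to $\pi/2$. Letting $\theta\to\pi/2$, so that $\gamma\to1$, we get $\tau(Z)\ge1/(2\pi m^2)$. Finally, $\tau(\log Z)=\tau(Z)$ by Lemma \ref{l:closed}. \qed

\section{Proof of Theorem \ref{th:G}}\label{sec:G}

Let $O$ be the boson or the fermion insertion, and write $G=Z^O/Z=\sum G_it^i$. By \eqref{upper} and Lemma \ref{l:closed}, $\tau(G)\le1/(2\pi m^2)$. Suppose that the inequality is strict. Choose $c'$ and $c$ with
$$
\max\{c_\psi,\,2\pi\tau(G)\}<c'<c<m^{-2}.
$$
Then $|G_i|\le C(c'\LL(4+i))^i$. Fix $\kappa$ and an admissible $\theta$ as in Lemma \ref{l:ray}, and consider the family
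$$
y_l:=y_l^O-\sum_{i=0}^lG_i\,y^1_{l-i}.
$$
By Lemma \ref{l:split} we have $|y_l(b)|\le C(l+2)(c'\LL(\beta^2+l))^l$, so \eqref{H1} holds with the constant $c$. The terms with $i\ge1$ are $O(\lambda^{l-1})$ for fixed $l$. Hence \eqref{H2} holds too, and
$$
\eta[y]=\eta[y^O]-G_0\,\eta_* .
$$
For the boson propagator $G_0=(k^2+m^2)^{-1}$, so that
$$
\eta[y]=\Bigl(\frac1{k^2}-\frac1{k^2+m^2}\Bigr)\eta_*\ne0 .
$$
For the fermion propagator $G_0=\langle\chi,S_0\chi\rangle$ has real part $M/(p^2+M^2)>0$, so that $\eta[y]=-G_0\eta_*\ne0$. In both cases Lemma \ref{l:ray} gives $\tau(\Phi[y])>0$.

On the other hand, the map $y\mapsto\Phi[y]$ in \eqref{Phi} is linear and commutes with multiplication by $t$. Therefore $\Phi[y]=Z^O-GZ=0$. This contradiction proves the theorem. \qed

\end{document}
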